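\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumitem, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\frakm}{{\mathfrak m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\tg}{tg}

\title{Presentations of unramified Galois groups without duality theorems}
\author{Claude}
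\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu proved that the unramified Galois groups in the Liu--Wood--Zureick-Brown conjecture have, at every finite level, a presentation of the shape that the conjecture predicts. We give a short proof of this theorem which treats number fields and function fields at once, and which uses no duality theorem and no Euler characteristic formula. The main step computes the ranks of two ray class groups and deduces that a certain Galois module is free.
\end{abstract}

\maketitle

\section{Introduction}

Little is known about the Galois group of the maximal unramified extension of a number field. Its pro-$\ell$ completions are better understood: Shafarevich \cite{Sha} bounded their number of relations in terms of their number of generators and the unit group. The non-abelian Cohen--Lenstra heuristics of Liu, Wood and Zureick-Brown \cite{LWZB} predict a statement of this kind for many more quotients, over both number fields and function fields.

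Throughout, $Q$ is $\Q$ or $\F_q(t)$, and $\Gamma$ is a finite group. Put $\Delta=2|\Gamma|$ in the first case and $\Delta=q(q-1)|\Gamma|$ in the second. Given a Galois extension $k/Q$ with group $\Gamma$, let $k^{\#}$ be the compositum of the finite unramified Galois extensions of $k$ that have degree prime to $\Delta$ and are split completely above $\infty$. By the Schur--Zassenhaus theorem, $\Gal(k^\#/Q)\to\Gamma$ has a homomorphic section. We fix one, and let $\Gamma$ act on $\Gal(k^\#/k)$ by conjugation. In \cite{LWZB} this $\Gamma$-group is modeled by a random quotient of the free admissible $\Gamma$-group $\calF_n(\Gamma)$. Liu showed that its pro-$\calC$ completions always have the form of such a quotient. (The definitions are recalled in Section~\ref{sect:notation}.)

\begin{theorem}[{\cite[Thm.~1.1]{Liu}}]\label{thm:main}
Suppose that $k/Q$ is Galois with group $\Gamma$ and is split completely at $\infty$. Let $\calC$ be a finite set of finite $\Gamma$-groups of order prime to $\Delta$. For every sufficiently large $n$, there are $r_0,\dots,r_n\in\calF_n(\Gamma)^{\calC}$ and an isomorphism of $\Gamma$-groups
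\begin{equation}\label{eq:main}
\Gal(k^\#/k)^{\calC}\simeq \calF_n(\Gamma)^{\calC}\big/\,[r_i^{-1}\gamma(r_i)]_{0\le i\le n,\ \gamma\in\Gamma}.
\end{equation}
\end{theorem}

The purpose of this paper is to give an elementary proof. The assumption $\gcd(q,|\Gamma|)=1$ made in \cite{Liu} will not be needed. We isolate the arithmetic in the following existence theorem, in which $\mu(Q)$ denotes the roots of unity in $Q$ and $Z^1$ denotes the group of $1$-cocycles.

\begin{theorem}\label{thm:exist}
Let $L/Q$ be a finite Galois extension with group $E$, split completely at $\infty$. Let $\ell\ne\Char(Q)$ be a prime dividing neither $|\mu(Q)|$ nor any ramification index of $L/Q$. Let $A$ be a simple $\F_\ell[E]$-module, and let $T$ be a subgroup of $H^2(E,A)$ with $|T|>|Z^1(E,A)|$. Then $L$ has an unramified extension $L'$, split completely above $\infty$ and Galois over $Q$, such that $\Gal(L'/Q)$ is an extension of $E$ by $A$ whose class lies in $T$.
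\end{theorem}

\subsection{Method of the proof}

To prove Theorem~\ref{thm:exist}, we allow tame ramification at $s$ auxiliary primes of $Q$. The resulting ray class group of $L$ modulo $\ell$, extended by the augmentation ideal of $\F_\ell[E]$, is a module $Y$. By Dirichlet's unit theorem for $L$, it has the composition factors of $\F_\ell[E]^s$. By the unit theorem for the fixed field of a Sylow $\ell$-subgroup of $E$, it has so few generators over that subgroup that it must be projective. Hence $Y$ is free. Every class in $H^2(E,A)$ therefore comes from the ray class field, and the pigeonhole principle removes the auxiliary ramification. This is done in Section~\ref{sect:ray}.

Sections~\ref{sect:pres} and \ref{sect:level} contain four group-theoretic lemmas, and Section~\ref{sect:proof} deduces Theorem~\ref{thm:main}. The deduction uses a single presentation, by the finite group $\calF_n(\Gamma)^{\calC}$. If it needed more than $n+1$ relations, Theorem~\ref{thm:exist} would give a pro-$\calC$ quotient of $\Gal(k^\#/k)$ larger than the pro-$\calC$ completion. The number $n+1$ appears because $\calF_n(\Gamma)\rtimes\Gamma$ is generated by $n+1$ copies of $\Gamma$.

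Only the cohomology of finite groups occurs. The classical theorems that we use are stated in Section~\ref{sect:notation}, and no result of \cite{Liu} or \cite{LWZB} is assumed.

\subsection{Previous works}

The pro-$\ell$ analogue of Theorem~\ref{thm:main} is in \cite{LWZB}. Liu's proof of the theorem rests on a bound for $\dim H^2-\dim H^1$ of the unramified Galois group \cite[\S\S7--9]{Liu}. For number fields, this bound comes from an equivariant global Euler characteristic formula, the local Euler characteristic formula, and local and Poitou--Tate duality. For function fields, it comes from Poincar\'e duality. The bound is then carried through several kinds of presentations and an auxiliary profinite group \cite[\S\S3--5, 10]{Liu}.

Liu and Willyard \cite{LiuW} treated imaginary extensions, and Willyard \cite{Wil} treated arbitrary base fields, using Liu's bound. Willyard also sketches a shorter derivation of the bound from the Poitou--Tate sequence and Wiles's formula for Selmer groups \cite[\S3]{Wil}. Luo \cite{Luo} obtains bounds of this type through \'etale cohomology and Artin--Verdier duality. Sawin and Wood \cite{SW26} prove non-existence theorems that take roots of unity into account, in a framework built on Artin--Verdier duality. Theorem~\ref{thm:exist} is a finite-level substitute for Liu's bound. What we believe to be new is its proof by a rank count, together with the direct passage to \eqref{eq:main}.

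Several ingredients are borrowed. The group $V_K$ of Section~\ref{sect:ray} and the rank formula for ray class groups go back to \cite{Sha}. Completely split auxiliary primes are familiar from the Scholz--Reichardt theorem, and Hajir, Maire and Ramakrishna \cite{HMR} use auxiliary primes to detect relations of class tower groups. The module $Y$ is standard in the theory of relation modules; see \cite{Gru} and \cite[\S5.6]{NSW}. Its analogue for the Hilbert class field appears in the Tate sequence of Ritter and Weiss \cite{RW} (see also \cite[\S2]{KO}), which is built from fundamental classes and is the closest relative of Proposition~\ref{prop:free} that we know. Our count of composition factors is like the one in Tate's proof of his Euler characteristic formula \cite[\S8.7]{NSW}, and deducing freeness from ranks imitates the characterization of free pro-$\ell$ groups by Schreier's index formula. Counting relations one simple module at a time is the method of Gasch\"utz, Gruenberg and Lubotzky \cite{Gru, Lub}. Further debts to \cite{Liu} and \cite{LWZB} are noted where they arise.

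\subsection{Further questions}

We do not reprove the other results of \cite{Liu}, which concern restricted ramification, other signatures and roots of unity. Our rank count uses that $\infty$ splits completely in $L$ and that $\mu_\ell\not\subset L$. It would be interesting to know whether $Y$ has an equally elementary description when $\mu_\ell\subset L$.

\section{Notation and preliminaries}\label{sect:notation}

\subsection{Profinite groups and modules}

A \emph{$\Gamma$-group} is a profinite group with a continuous action of $\Gamma$, and $[x_1,\dots]$ is the closed normal $\Gamma$-subgroup generated by $x_1,\dots$. In $G\rtimes\Gamma$ we have $\gamma g\gamma^{-1}=\gamma(g)$. Let $\overline{\calC}$ be the closure of $\calC$ under finite products, $\Gamma$-subgroups and $\Gamma$-quotients. Each of its members is a quotient of a subgroup of a finite product of members of $\calC$. The \emph{pro-$\calC$ completion} $G^\calC$ is the inverse limit of the $\Gamma$-quotients of $G$ that lie in $\overline\calC$. If it is finite, then it is the largest such quotient.

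Let $F_n'(\Gamma)$ be the free pro-prime-to-$|\Gamma|$ group on the symbols $\gamma(y_i)$, for $1\le i\le n$ and $\gamma\in\Gamma$, with the evident action of $\Gamma$. The \emph{free admissible $\Gamma$-group} $\calF_n(\Gamma)$ is its closed $\Gamma$-subgroup generated by the elements $y_i^{-1}\gamma(y_i)$.

For an abelian group $B$, we write $B/\ell$ and $B[\ell]$ for the cokernel and the kernel of multiplication by $\ell$. Dimensions are over $\F_\ell$. For a finite group $E$, we write $I_E$ for the augmentation ideal of $\F_\ell[E]$. If $A$ is a finite $\F_\ell[E]$-module, then $[A]$ is its class in the Grothendieck group, which records its composition factors, and $A_U$ is its space of coinvariants under a subgroup $U$. We have
\begin{equation}\label{eq:aug}
\Hom_E(I_E,A)=Z^1(E,A)\quad\text{and}\quad \Ext^1_{\F_\ell[E]}(I_E,A)=H^2(E,A).
\end{equation}

An extension $1\to N\to D\to E\to1$ of finite groups and an $E$-module $A$ give the inflation-restriction sequence \cite[\S\S VI.8, VI.10]{HS}
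\begin{equation}\label{eq:infres}
0\longrightarrow Z^1(E,A)\longrightarrow Z^1(D,A)\longrightarrow \Hom_D(N,A)\overset{\tg}{\longrightarrow} H^2(E,A).
\end{equation}
Here $\tg(f)$ is the class of the pushout of $D$ along $f$. When $f$ is surjective, this pushout is $D/\ker f$.

We use two theorems of Brauer.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} If two $\Z[E]$-lattices have the same character, then their reductions modulo $\ell$ have the same composition factors \cite[\S15.2, Thm.~32]{Ser}.
\item\label{B2} Two finite projective $\F_\ell[E]$-modules with the same composition factors, counted with multiplicity, are isomorphic \cite[\S16.1, Cor.~2 to Thm.~35]{Ser}.
\end{enumerate}

\subsection{Global fields}

For a finite separable extension $K/Q$, let $\calO_K$ be the integral closure of $\Z$ or $\F_q[t]$ in $K$, and let $\Cl(K)$ be its ideal class group. For a nonzero ideal $\frakm$, the ray class group $\Cl_\frakm(K)$ is the group of fractional ideals prime to $\frakm$, modulo the ideals $(x)$ with $x\equiv1\bmod\frakm$. The word \emph{prime} always refers to a place not above $\infty$. We use the following classical facts; see \cite[Chs.~II, VII]{CF}, \cite{Neu} and \cite{Ros}, and \cite[Thm.~8.23.5]{Gos} for Hermite's theorem over function fields.
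\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} (Hermite, Minkowski, Riemann--Hurwitz) The field $K$ has finitely many unramified extensions of each degree. The field $Q$ has no nontrivial unramified extension that is split completely at $\infty$.
\item\label{N2} (Dirichlet) The group $\Cl(K)$ is finite. The map $x\mapsto(\log|x|_w)_w$ identifies $\calO_K^\times/\mu(K)$ with a full lattice in the sum-zero hyperplane of $\bigoplus_{w\mid\infty}\R$.
\item\label{N3} (Chebotarev) If $K/Q$ is Galois and $K'\supsetneq K$ is a finite separable extension, then infinitely many primes of $Q$ split completely in $K$ but not in $K'$.
\item\label{N4} (Class field theory) Let $\frakm$ be a product of distinct primes of residue characteristic different from $\ell$. The Artin map identifies $\Cl_\frakm(K)/\ell$ with the Galois group of the maximal elementary abelian $\ell$-extension of $K$ that is unramified outside $\frakm$ and split completely above $\infty$. It commutes with the automorphisms of $K/Q$ that preserve $\frakm$.
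\end{enumerate}

\section{Presentations of $\Gamma$-groups}\label{sect:pres}

\begin{lemma}\label{lem:copies}
Put $y_0=1$. The $n+1$ subgroups $y_i^{-1}\Gamma y_i$, $0\le i\le n$, of $F_n'(\Gamma)\rtimes\Gamma$ topologically generate $\calF_n(\Gamma)\rtimes\Gamma$.
\end{lemma}

\begin{proof}
This follows from the identity $y_i^{-1}\gamma y_i=y_i^{-1}\gamma(y_i)\cdot\gamma$.
\end{proof}

The next lemma is the existence statement behind the probability formula \cite[Prop.~4.3]{LWZB}. A union bound is enough to prove it.

\begin{lemma}\label{lem:relations}
Let $\Phi$ be a finite group, $N$ a normal subgroup, and $\Gamma$ a subgroup whose conjugates generate $\Phi$. Suppose that
\[
|\Hom_\Phi(N,A)|\le[A:A^\Gamma]^{n+1}
\]
for every finite simple $\Phi/N$-module $A$. Then there are $r_0,\dots,r_n\in N$ such that $N$ is the normal closure in $\Phi$ of the elements $r_i^{-1}\gamma(r_i)$, for $0\le i\le n$ and $\gamma\in\Gamma$.
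\end{lemma}

\begin{proof}
Let $M$ run over the subgroups that are maximal among the normal subgroups of $\Phi$ properly contained in $N$. Call a tuple $(r_i)\in N^{n+1}$ \emph{bad for $M$} if $\Gamma$ fixes the image of every $r_i$ in $N/M$. We need a tuple that is bad for no $M$.

After dividing by $\bigcap M$, we may assume that $N$ is a direct product of minimal normal subgroups of $\Phi$. Collect the factors into blocks: each non-abelian factor is a block by itself, and the abelian factors are grouped by their isomorphism type as $\Phi/N$-modules. Each factor maps to $N/M$ trivially or isomorphically. If two distinct factors map isomorphically, then they are isomorphic, and they are abelian because they commute. So each map $N\to N/M$ factors through the projection to one block, and we can choose the tuple block by block.

The centralizer of a non-abelian block is a proper normal subgroup of $\Phi$, so it does not contain $\Gamma$. In such a block, take $r_0$ to be any element not fixed by $\Gamma$. For a block of type $A$, each relevant $M$ is the kernel of a nonzero element of $\Hom_\Phi(N,A)$. There are thus fewer than $[A:A^\Gamma]^{n+1}$ of them. The proportion of tuples that are bad for any one of them is $[A:A^\Gamma]^{-(n+1)}$, so some tuple is bad for none.
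\end{proof}

\section{Pro-$\calC$ groups}\label{sect:level}

In this section, $\calC$ is a finite set of finite $\Gamma$-groups of order prime to $|\Gamma|$. Versions of the first lemma appear in \cite[\S6]{Liu} and \cite{SW22}.

\begin{lemma}\label{lem:finite}
If a $\Gamma$-group $G$ has finitely many open subgroups of each index, then $G^\calC$ is finite.
\end{lemma}

\begin{proof}
For a finite group $X$, let $M(X)$ be the intersection of its maximal normal subgroups, with $M(1)=1$. This is the smallest normal subgroup whose quotient is a direct product of simple groups. Such products are closed under quotients, so any surjection $X\to X'$ maps $M(X)$ onto $M(X')$.

Let $c$ bound the orders of the groups in $\calC$. The iterate $M^c$ kills every group of order at most $c$. By projecting to the factors, we see that it kills every subgroup of a finite product of members of $\calC$, and hence every $X\in\overline\calC$. Likewise, the composition factors of every $X\in\overline\calC$ have order at most $c$.

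Put $G_0=G$, and let $G_{j+1}$ be the intersection of the open subgroups of $G_j$ of index at most $c$. Each $G_j$ is open by hypothesis. By induction on $j$, any continuous homomorphism from $G$ to a group $X\in\overline\calC$ maps $G_j$ into $M^j(X)$. So $G_c$ lies in the kernel of $G\to G^\calC$.
\end{proof}

The split case of the next lemma is the fiber product argument of \cite[Lem.~10.1]{Liu}.

\begin{lemma}\label{lem:level}
Let $F\in\overline\calC$, let $N$ be a normal $\Gamma$-subgroup of $F$, and put $G=F/N$ and $E=G\rtimes\Gamma$. Let $A$ be a finite simple $E$-module with $\Hom_{F\rtimes\Gamma}(N,A)\ne0$. Let $E'$ be an extension of $E$ by $A$ whose class is in the image of
\[
\tg:\Hom_{F\rtimes\Gamma}(N,A)\longrightarrow H^2(E,A).
\]
Then the preimage $G'\subset E'$ of $G$ lies in $\overline\calC$, where $\Gamma$ acts through any homomorphic lift of $\Gamma\subset E$ to $E'$.
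\end{lemma}

\begin{proof}
Every nonzero $f\in\Hom_{F\rtimes\Gamma}(N,A)$ is surjective. In particular $|A|$ is prime to $|\Gamma|$, so $H^1(\Gamma,A)=0$. All lifts of $\Gamma$ are therefore conjugate under $A$, and it is enough to treat one of them.

If the class of $E'$ is $\tg(f)$ with $f\neq0$, then $G'\simeq F/\ker f$, which lies in $\overline\calC$. Otherwise the class is zero, and $G'\simeq A\rtimes G$ is a quotient of $A\rtimes F$. Choose any $f\ne0$, and use it to regard $A$ as a normal subgroup of $F/\ker f$. Then $(a,x)\mapsto(a\bar x,x)$ is a $\Gamma$-equivariant embedding of $A\rtimes F$ in $(F/\ker f)\times F$. So again $G'\in\overline\calC$.
\end{proof}

\section{A free module attached to a ray class field}\label{sect:ray}

In this section we prove Theorem~\ref{thm:exist}. Let $L$, $E$ and $\ell$ be as in its statement, and put $\Lambda=\F_\ell[E]$. Since $L$ embeds in the completion $Q_\infty$, which is $\R$ or $\F_q((1/t))$, we have $\mu(L)=\mu(Q)$. So $L$ contains no nontrivial $\ell$-th root of unity.

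\subsection{Preparation for the proof}

For a field $K$ with $Q\subset K\subset L$, put
\[
V_K=\{x\in K^\times\mid (x)\text{ is the $\ell$-th power of a fractional ideal}\}/K^{\times\ell}.
\]
Taking the $\ell$-th root of the ideal $(x)$ gives an exact sequence
\begin{equation}\label{eq:V}
0\longrightarrow\calO_K^\times/\ell\longrightarrow V_K\longrightarrow\Cl(K)[\ell]\longrightarrow0,
\end{equation}
so $V_K$ is finite. Let $S$ be a finite set of primes of $Q$, and let $\frakm$ be their product, viewed as an ideal of $\calO_K$. Each class in $V_K$ has a representative prime to $\frakm$, and reducing it modulo $\frakm$ defines the first map in the exact sequence
\begin{equation}\label{eq:ray}
V_K\overset{\rho_K}{\longrightarrow}(\calO_K/\frakm)^\times/\ell\longrightarrow\Cl_\frakm(K)/\ell\longrightarrow\Cl(K)/\ell\longrightarrow0.
\end{equation}
Exactness at the second term holds because, for $x$ prime to $\frakm$, the class of $(x)$ is an $\ell$-th power in $\Cl_\frakm(K)$ exactly when $(xy)$ is the $\ell$-th power of an ideal for some $y\equiv1\bmod\frakm$.

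\begin{lemma}\label{lem:S}
There is a finite set $S$ of primes of $Q$, not dividing $\ell$ and split completely in $L(\mu_\ell)$, such that $\rho_K$ is injective for every $K$ with $Q\subset K\subset L$.
\end{lemma}

\begin{proof}
Let $x$ represent a nontrivial class in $V_L$. It is not an $\ell$-th power in $L(\mu_\ell)$, because $[L(\mu_\ell):L]$ is prime to $\ell$. By \ref{N3}, some prime $v$ of $Q$, prime to $\ell$ and to $x$, splits completely in $L(\mu_\ell)$ but not in $L(\mu_\ell,\sqrt[\ell]{x})$. By Hensel's lemma, $x$ is not an $\ell$-th power modulo some prime of $L$ above $v$. Taking one such $v$ for each nontrivial class makes $\rho_L$ injective.

If an element of $K^\times$ has an $\ell$-th root in $L$, then this root is unique, so it lies in $K$. Thus $V_K\to V_L$ is injective, and the injectivity of $\rho_K$ follows from that of $\rho_L$.
\end{proof}

Fix such a set $S$, and let $s=|S|$.

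\begin{lemma}\label{lem:rank}
For $Q\subset K\subset L$, we have $\dim\Cl_\frakm(K)/\ell=(s-1)[K:Q]+1$. Moreover,
\[
[\Cl_\frakm(L)/\ell]=(s-1)[\Lambda]+[\F_\ell].
\]
\end{lemma}

\begin{proof}
The groups $\Cl(K)[\ell]$ and $\Cl(K)/\ell$ are the kernel and the cokernel of an endomorphism of a finite group. So they have the same dimension and, when $K=L$, the same composition factors. By \eqref{eq:V}, \eqref{eq:ray} and Lemma~\ref{lem:S},
\[
\dim\Cl_\frakm(K)/\ell=\dim(\calO_K/\frakm)^\times/\ell-\dim\calO_K^\times/\ell,
\]
and for $K=L$ the same identity holds in the Grothendieck group.

There are $s[K:Q]$ primes of $K$ above $S$, and each residue field contains $\mu_\ell$. So the first term on the right is $s[K:Q]$. There are $[K:Q]$ places above $\infty$, and $\ell\nmid|\mu(K)|$. So the second term is $[K:Q]-1$ by \ref{N2}.

Finally, $E$ permutes simply transitively the places of $L$ above each $v\in S\cup\{\infty\}$. Hence $(\calO_L/\frakm)^\times/\ell\simeq\Lambda^s$, and by \ref{N2} the lattice $\calO_L^\times/\mu(L)$ has the same character as the augmentation ideal of $\Z[E]$. Then \ref{B1} gives $[\calO_L^\times/\ell]=[\Lambda]-[\F_\ell]$.
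\end{proof}

Let $\widetilde L$ be the maximal elementary abelian $\ell$-extension of $L$ that is unramified outside $S$ and split completely above $\infty$. It is finite and Galois over $Q$. Put
\[
\Omega=\Gal(\widetilde L/Q),\qquad W=\Gal(\widetilde L/L),\qquad Y=(I_\Omega)_W.
\]
Then $W$ and $Y$ are $\Lambda$-modules, and $W\simeq\Cl_\frakm(L)/\ell$ by \ref{N4}. For a subgroup $U\subset\Omega$, the module $\F_\ell[\Omega]$ is free over $\F_\ell[U]$, and $H_1(U,\F_\ell)=U^{\mathrm{ab}}/\ell$. So the $U$-homology sequence of $0\to I_\Omega\to\F_\ell[\Omega]\to\F_\ell\to0$ reads
\begin{equation}\label{eq:U}
0\longrightarrow U^{\mathrm{ab}}/\ell\longrightarrow(I_\Omega)_U\longrightarrow\F_\ell[U\backslash\Omega]\longrightarrow\F_\ell\longrightarrow0.
\end{equation}
For $U=W$, this gives an exact sequence of $\Lambda$-modules
\begin{equation}\label{eq:Y}
0\longrightarrow W\longrightarrow Y\longrightarrow I_E\longrightarrow0.
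\end{equation}

\begin{proposition}\label{prop:free}
The $\Lambda$-module $Y$ is free of rank $s$.
\end{proposition}

\begin{proof}
By \eqref{eq:Y} and Lemma~\ref{lem:rank}, we have $[Y]=s[\Lambda]$. In view of \ref{B2}, it remains to show that $Y$ is projective.

Let $P$ be a Sylow $\ell$-subgroup of $E$, and put $K=L^P$ and $U=\Gal(\widetilde L/K)$. Outside $S$, the ramification indices of $\widetilde L/K$ are prime to $\ell$. So the extension of $K$ with group $U^{\mathrm{ab}}/\ell$ is unramified outside $S$. It is also split completely above $\infty$, so $U^{\mathrm{ab}}/\ell$ is a quotient of $\Cl_\frakm(K)/\ell$ by \ref{N4}. Since $Y_P=(I_\Omega)_U$, the sequence \eqref{eq:U} and Lemma~\ref{lem:rank} give
\[
\dim Y_P=\dim U^{\mathrm{ab}}/\ell+[K:Q]-1\le s[K:Q].
\]
By Nakayama's lemma for the local ring $\F_\ell[P]$, the module $Y$ is a quotient of $\F_\ell[P]^{s[K:Q]}$. Both have dimension $s|E|$, so $Y$ is free over $\F_\ell[P]$. As $[E:P]$ is prime to $\ell$, a $P$-linear splitting of a surjection of $\Lambda$-modules onto $Y$ can be averaged to an $E$-linear one. Thus $Y$ is projective.
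\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}

By \eqref{eq:aug} and Proposition~\ref{prop:free}, we have $Z^1(\Omega,A)=\Hom_E(Y,A)\simeq A^s$, and applying $\Hom_E(-,A)$ to \eqref{eq:Y} gives an exact sequence
\[
0\longrightarrow Z^1(E,A)\longrightarrow Z^1(\Omega,A)\longrightarrow\Hom_E(W,A)\longrightarrow H^2(E,A)\longrightarrow0.
\]
Comparing orders with \eqref{eq:infres}, we see that $\tg:\Hom_E(W,A)\to H^2(E,A)$ is surjective, with kernel of order $|A|^s/|Z^1(E,A)|$. The hypothesis on $T$ now gives
\[
|\tg^{-1}(T)|=\frac{|T|\,|A|^s}{|Z^1(E,A)|}>|A|^s.
\]

The inertia subgroups of $\Omega$ above a prime $v\in S$ are conjugate to one another and lie in $W$. They are tame, and hence cyclic. Let $\tau_v$ generate one of them. By the inequality above, the homomorphism
\[
\tg^{-1}(T)\longrightarrow A^s,\qquad f\longmapsto(f(\tau_v))_{v\in S}
\]
has a nonzero element $f$ in its kernel. This $f$ is surjective because $A$ is simple. The subgroup $\ker f$ is normal in $\Omega$, so it contains every inertia subgroup above $S$. Its fixed field $L'$ is therefore unramified over $L$. It is split completely above $\infty$, and the class of $\Gal(L'/Q)=\Omega/\ker f$ is $\tg(f)\in T$. \qed

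\section{Proof of the main theorem}\label{sect:proof}

Let $k$ and $\calC$ be as in Theorem~\ref{thm:main}, and put $G=\Gal(k^\#/k)^\calC$. By \ref{N1} and Lemma~\ref{lem:finite}, $G$ is finite. So $G=\Gal(L/k)$ for a finite Galois extension $L/Q$ inside $k^\#$, and $E:=\Gal(L/Q)=G\rtimes\Gamma$. The extension $L/Q$ is split completely at $\infty$, and its ramification indices divide $|\Gamma|$.

\subsection{Construction of the generators}

We begin with the argument of \cite[Prop.~2.2]{LWZB}. The normal closure of $\Gamma$ in $E$ has index prime to $|\Gamma|$, so it contains every inertia subgroup. By \ref{N1}, it equals $E$. Hence, for every large $n$, there are $g_0=1,g_1,\dots,g_n\in G$ such that the subgroups $g_i^{-1}\Gamma g_i$ generate $E$. By Lemma~\ref{lem:copies}, the $\Gamma$-homomorphism $F_n'(\Gamma)\to G$ with $y_i\mapsto g_i$ maps $\calF_n(\Gamma)$ onto $G$.

Put $F=\calF_n(\Gamma)^\calC$ and $\Phi=F\rtimes\Gamma$. These groups are finite by Lemma~\ref{lem:finite}, since $\calF_n(\Gamma)$ is finitely generated. As $G\in\overline\calC$, we obtain an exact sequence
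\begin{equation}\label{eq:pres}
1\longrightarrow N\longrightarrow\Phi\longrightarrow E\longrightarrow1,\qquad N=\ker(F\to G).
\end{equation}
Let $\Gamma_i$ be the image of $y_i^{-1}\Gamma y_i$ in $\Phi$. The subgroups $\Gamma_0,\dots,\Gamma_n$ generate $\Phi$, and $\Gamma_i$ maps isomorphically onto $g_i^{-1}\Gamma g_i\subset E$. The normal closure of $\Gamma$ in $\Phi$ has index prime to $|\Gamma|$, so it contains every $\Gamma_i$. Thus the conjugates of $\Gamma$ generate $\Phi$.

\subsection{Existence of the presentation}

\begin{proposition}\label{prop:bound}
For every finite simple $E$-module $A$, we have $|\Hom_\Phi(N,A)|\le[A:A^\Gamma]^{n+1}$.
\end{proposition}

\begin{proof}
We may assume that $\Hom_\Phi(N,A)\ne0$. Then the exponent $\ell$ of $A$ is a prime dividing $|F|$, so $\ell\nmid\Delta$. Let $T$ be the image of $\tg:\Hom_\Phi(N,A)\to H^2(E,A)$.

Suppose that $|T|>|Z^1(E,A)|$. Then Theorem~\ref{thm:exist} gives a field $L'\supsetneq L$, which lies in $k^\#$ because $\ell\nmid\Delta$. By Lemma~\ref{lem:level}, the $\Gamma$-quotient $\Gal(L'/k)$ of $\Gal(k^\#/k)$ belongs to $\overline\calC$. This contradicts the maximality of $G$.

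Therefore $|T|\le|Z^1(E,A)|$, and the sequence \eqref{eq:infres} for \eqref{eq:pres} gives
\[
|\Hom_\Phi(N,A)|=\frac{|T|\,|Z^1(\Phi,A)|}{|Z^1(E,A)|}\le|Z^1(\Phi,A)|.
\]
A cocycle on $\Phi$ is determined by its restrictions to $\Gamma_0,\dots,\Gamma_n$. Since $\ell\nmid|\Gamma|$, every cocycle on $\Gamma_i$ is a coboundary, and so $|Z^1(\Gamma_i,A)|=[A:A^{\Gamma_i}]$. Finally, $A^{\Gamma_i}=g_i^{-1}A^\Gamma$. Hence $|Z^1(\Phi,A)|\le[A:A^\Gamma]^{n+1}$.
\end{proof}

By Proposition~\ref{prop:bound} and Lemma~\ref{lem:relations}, there are $r_0,\dots,r_n\in N$ with $N=[r_i^{-1}\gamma(r_i)]_{0\le i\le n,\,\gamma\in\Gamma}$. Since $G\simeq F/N$ as $\Gamma$-groups, this proves Theorem~\ref{thm:main}. \qed

\begin{remark}
In \cite{Liu}, the $r_i$ are said to form a set of $n+1$ elements. If $\calF_1(\Gamma)^\calC$ is trivial, then $F$ is trivial for all $n$, so repetitions have to be allowed. In every other case the $r_i$ can be taken distinct. Indeed, $F$ surjects onto $(\calF_1(\Gamma)^\calC)^n$, so $|N|\ge2^n/|G|\ge n+1$ for large $n$. Replacing repeated entries by new elements of $N$ does not change the quotient.
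\end{remark}

\end{document}
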